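\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\der}{\,\mathrm d}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{corr}[prop]{Corollary}
\newtheorem{defin}[prop]{Definition}

\title{Berry--Esseen bounds and central limit theorems\\ for determinantal and associated point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Central limit theorems for nonlinear functionals of a determinantal point process (DPP) usually require the kernel to decay. We prove that sums of local functions of any DPP with a Hermitian kernel satisfy the same Berry--Esseen bounds as sums of independent variables, in the Kolmogorov and Wasserstein distances. The constant depends only on the overlap of the regions involved and on their mean numbers of points. For sums of a bounded function over tuples of close points, asymptotic normality holds as soon as the variance diverges. For general associated point processes some decay is needed, and we prove a central limit theorem under an integral condition that is sharp in this class.
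\end{abstract}

\section{Introduction}

Positive association (PA) and negative association (NA) express attraction and repulsion between the points of a point process. Determinantal point processes (DPPs) with a Hermitian kernel are the main examples of NA processes \cite{Lyons}. Poinas, Delyon and Lavancier \cite[Theorem 3.1]{PDL} proved a central limit theorem (CLT) for sums of local functions of an associated process on $\R^d$. They assume bounded moments of order $2+\delta$, a variance of volume order, and a truncated two-point function that is $o(r^{-(d+\varepsilon)(2+\delta)/\delta})$ at distance $r$. They deduce a CLT for sums over subsets of close points of a DPP whose kernel is $o(r^{-(d+\varepsilon)/2})$ \cite[Theorem 4.4]{PDL}.

Other results on nonlinear functionals ask for more decay. The CLTs of B{\l}aszczyszyn, Yogeshwaran and Yukich \cite{BYY,BYY2} need fast decay of correlations. For exponentially decaying kernels, Wiroonsri \cite{Wir} obtained the Wasserstein rate $|W|^{-1/(4d+2)}$ in a cube $W$. The best rate we know of is due to Cong, Xia and Yukich \cite{CXY}. It is $(\log|W|)^{3d}|W|/\sigma^3$, where $\sigma^2$ is the variance, under an exponential mixing condition. The papers \cite{BYY,BYY2,CXY} also treat other processes and scores of unbounded range. For \emph{linear} statistics of a DPP, on the other hand, it has been known since Costin and Lebowitz \cite{CL} and Soshnikov \cite{Sosh} that no decay is needed.

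Our main result (Theorem~\ref{BE}) removes the decay assumption for arbitrary local functions of a DPP and gives the optimal rate. If $Y_i$ is a centred function of the points in a region $C_i$, and $\sigma^2$ is the variance of $S=\sum_iY_i$, then
\[
\sup_x|\PP(S\le\sigma x)-\Phi(x)|\le c\sum_i\E\min\big(|Y_i/\sigma|^2,|Y_i/\sigma|^3\big),
\]
where $\Phi$ is the standard normal distribution function. The constant depends only on the number of regions that can cover a point and on the mean number of points in a region. Bounds of this type were known for locally dependent variables \cite{CS}, but here no two of the $Y_i$ need be independent.

The tools are developed in Section~\ref{sec:tools}. The central one is that the expectation of a product of local functions close to $1$ never vanishes (Theorem~\ref{zero}). Section~\ref{sec:CLT} contains the main theorem. It also weakens the decay condition of \cite[Theorem 3.1]{PDL} for all associated processes (Theorem~\ref{assoc}), and shows that the CLT can fail at the boundary of the new condition.

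Section~\ref{sec:subsets} returns to sums over subsets of close points. We obtain the rate $|W|/\sigma^3$ with no condition on the decay of the kernel or on the shape of $W$. When the subsets have bounded cardinality, the CLT holds whenever $\sigma\to\infty$ (Theorem~\ref{subsets}).

\section{Local functions of determinantal point processes}\label{sec:tools}

\subsection{Notation}

For a simple point process $X$ and a Borel set $A$, let $N(A)$ be the number of points of $X\cap A$ and $\F(A)$ the $\sigma$-algebra generated by $X\cap A$. We write $|A|$ for volume or cardinality. As in \cite{PDL}, $\|f\|_A$ is the supremum of $|f(T\cup\{x\})-f(T)|$ over configurations $T\subset A$ and points $x\in A$. For a real random variable $Z$, set
\[
d_K(Z)=\sup_x|\PP(Z\le x)-\Phi(x)|,\qquad d_W(Z)=\int_\R|\PP(Z\le x)-\Phi(x)|\der x .
\]

A DPP has intensity functions $\rho_n(x_1,\dots,x_n)=\det(K(x_j,x_k))$. It lives on $\R^d$ with Lebesgue measure, or on a finite set $V$ with counting measure. Throughout, $K$ is Hermitian and locally of trace class, with spectrum in $[0,1]$.

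\begin{defin}
A finite family $(C_i)_{i\in I}$ of bounded Borel sets is an $(m,\lambda)$-family if every point belongs to at most $m$ of the sets and $\E N(C_i)\le\lambda$ for all $i$.
\end{defin}

Unless stated otherwise, $c$ and the constants in $O(\cdot)$ depend only on $m$ and $\lambda$, and may change from line to line.

We call a DPP \emph{regular} if it lives on a finite set $V$ and the spectrum of $K$ lies in $(0,1)$. Lemma~\ref{reduce} reduces our inequalities to this case. For a regular DPP, $\PP(X=T)$ is proportional to the principal minor indexed by $T$ of the positive definite matrix $K(\mathrm{Id}-K)^{-1}$. We write $p_x=K(x,x)$ and use two known facts, for $\omega\subset A\subset V$.
\begin{enumerate}[label=(D\arabic*)]
\item Given $X\cap A=\omega$, the process $X\setminus A$ is a regular DPP on $V\setminus A$. Moreover $\PP(x\in X\mid A\subset X)\le p_x$ for $x\notin A$.\label{D1}
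\item If $x\in A\setminus\omega$, the laws of $X\setminus A$ given $X\cap A=\omega\cup\{x\}$ and given $X\cap A=\omega$ have a coupling $(U,U')$ with $U\subset U'$ and $|U'\setminus U|\le1$.\label{D2}
\end{enumerate}
The first follows by taking Schur complements. The second is the stochastic covering property \cite[Section 2]{PP}, which holds because DPPs are strongly Rayleigh \cite{BBL}.

\subsection{A H\"older inequality}

For independent sites, the next inequality holds with $m$ in place of $2m$ and is due to Finner \cite{Finner}. The idea of bounding the Lipschitz constant of an extremal function comes from Caputo, M\"unch and Salez \cite{CMS}. With $4m$ in place of $2m$, the inequality also follows from \ref{D2} and the criterion of Caputo and Salez \cite{CaS}.

\begin{prop}\label{holder}
Let $X$ be a DPP and $(C_i)$ an $(m,\lambda)$-family. For all measurable $f_i\ge0$,
\begin{equation}\label{finner}
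\E\prod_if_i(X\cap C_i)\le\prod_i\|f_i(X\cap C_i)\|_{2m}.
\end{equation}
For all square integrable $\F(C_i)$-measurable variables $Y_i$,
\begin{equation}\label{variance}
\var\Big(\sum_iY_i\Big)\le2m\sum_i\var(Y_i).
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{reduce}, truncation and homogeneity, we may assume that $X$ is regular and $\eta\le f_i\le1$ for some $\eta>0$. Fix $q>2m$, and let $(f_i)$ maximise $\E\prod_if_i/\prod_i\|f_i\|_q$ under this constraint. Put
\[
G_i(\omega)=\E\Big[\prod_{j\ne i}f_j\ \Big|\ X\cap C_i=\omega\Big].
\]
The derivative of the ratio with respect to $f_i(\omega)$ has the sign of $\gamma_iG_i(\omega)-f_i(\omega)^{q-1}$, where $\gamma_i=\E f_i^q/\E\prod_jf_j$. Thus $f_i(\omega)$ is the point of $[\eta,1]$ nearest to $(\gamma_iG_i(\omega))^{1/(q-1)}$.

Let $L=\max_j\|\log f_j\|_{C_j}$. In the coupling \ref{D2} with $A=C_i$, the two configurations differ at $x$, which lies in at most $m-1$ other sets, and at no more than one further point. Hence $\|\log G_i\|_{C_i}\le(2m-1)L$, and $L\le(2m-1)L/(q-1)$. This forces $L=0$, so the maximum is $1$. Letting $q\downarrow2m$ proves \eqref{finner}. For \eqref{variance}, take $f_i=e^{tY_i}$ in the regular case and expand to second order in $t$.
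\end{proof}

\subsection{Absence of zeros}

We insert the factors of a product one at a time while preserving a zero-free region, in the spirit of the contraction method of Asano and Ruelle \cite{Ruelle}. A set $C_i$ may contain arbitrarily many sites, so we must also preserve a bound on the complex intensities.

\begin{theo}\label{zero}
Let $X$ be a regular DPP and $(C_i)$ an $(m,\lambda)$-family. Put $M=2^{m+1}\lambda+4m$ and $\varepsilon(m,\lambda)=e^{-3M}/3$. If the complex functions $w_i$ satisfy $|w_i-1|\le\varepsilon(m,\lambda)$, then
\[
\E\prod_iw_i(X\cap C_i)\ne0 .
\]
\end{theo}

\begin{proof}
Write $\varepsilon=\varepsilon(m,\lambda)$ and $z^T=\prod_{x\in T}z_x$. For $I'\subset I$, consider the multi-affine polynomial
\[
P(z)=\E\Big[z^X\prod_{i\in I'}w_i(X\cap C_i)\Big],
\]
and let $P_T$ be its derivative with respect to all the variables $z_x$, $x\in T$. Let $d_x$ be the number of $i\in I'$ with $x\in C_i$, and let $\mathbb D$ be the closed polydisc $|z_x-1|\le(m-d_x)/(2m)$, $x\in V$. We prove by induction on $|I'|$ that, on $\mathbb D$,
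\begin{equation}\label{invariant}
P_T\ne0,\qquad|P_{T\cup\{x\}}|\le2^{d_x+1}p_x|P_T|\qquad(T\subset V,\ x\notin T).
\end{equation}
The theorem is the case $I'=I$, $T=\emptyset$, $z=(1,\dots,1)$.

\medskip
\underline{First step: No factor.} Let $R$ be the square root of the kernel of $X\setminus T$ given $T\subset X$. Then
\[
P_T(z)=\PP(T\subset X)\det\big(\mathrm{Id}+R\,\mathrm{diag}(z_x-1)R\big).
\]
On $\mathbb D$ the matrix has an inverse of norm at most $2$. So $P_T\ne0$, and $|\partial_xP_T/P_T|\le2\|Re_x\|^2\le2p_x$ by \ref{D1}.

\medskip
\underline{Second step: Adding a factor.} Assume \eqref{invariant} and add a factor $w(X\cap C)$. This gives a polynomial $P'$ and a polydisc $\mathbb D'\subset\mathbb D$. By M\"obius inversion,
\begin{equation}\label{mobius}
P'_T=P_T+\sum_{J\subset C\setminus T}a_Jz^JP_{T\cup J},\qquad
a_J=\sum_{U\subset J}(-1)^{|J\setminus U|}\big(w((T\cap C)\cup U)-1\big).
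\end{equation}
On $\mathbb D$ we have $|a_Jz^J|\le3^{|J|}\varepsilon$. Therefore
\[
|P'_T-P_T|\le\varepsilon|P_T|\prod_{y\in C}(1+3\cdot2^{m+1}p_y)\le|P_T|/3 .
\]
Thus $P'_T\ne0$, and each ratio $|P_{T\cup\{x\}}/P_T|$ is at most doubled. This proves \eqref{invariant} for $P'$ when $x\in C$, because $d_x$ has increased by one.

\medskip
\underline{Third step: No loss outside $C$.} Let $x\notin C\cup T$, and fix a complex $\zeta$ with $|\zeta|<(2^{d_x+1}p_x)^{-1}$. For $J\subset C\setminus T$, define $Q_J$ and $g_J$ by
\[
Q_J=P_{T\cup J}-\zeta P_{T\cup J\cup\{x\}}=g_JP_{T\cup J}.
\]
By \eqref{invariant}, $\operatorname{Re}g_J>0$ on $\mathbb D$. Let $z\in\mathbb D'$, and let $e$ be a vector with entries of modulus $1$ on $C$ and $0$ elsewhere. The function $t\mapsto g_J(z+te/(2m))$ has positive real part on the unit disc. By Carath\'eodory's inequality, its derivative at $0$ has modulus at most $2|g_J(z)|$. Choosing the phases of $e$ gives
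\[
\sum_{y\in C}|\partial_yg_J(z)|\le4m|g_J(z)| .
\]
For $y\in C\setminus(T\cup J)$ we have $Q_{J\cup\{y\}}=\partial_yQ_J$. Hence, on $\mathbb D'$,
\[
\sum_{y\in C\setminus(T\cup J)}|Q_{J\cup\{y\}}|\le(2^{m+1}\lambda+4m)|Q_J|=M|Q_J| ,
\]
and by iteration $\sum_{|J|=k}|Q_J|\le M^k|Q_\emptyset|/k!$. Since $x\notin C$, the coefficients $a_J$ in \eqref{mobius} are the same for $T$ and for $T\cup\{x\}$. It follows that
\[
|P'_T-\zeta P'_{T\cup\{x\}}-Q_\emptyset|\le\varepsilon e^{3M}|Q_\emptyset|<|Q_\emptyset| .
\]
So $P'_T-\zeta P'_{T\cup\{x\}}\ne0$ for all $|\zeta|<(2^{d_x+1}p_x)^{-1}$, which is the required inequality.
\end{proof}

\subsection{Application to cumulants}

Zero-free regions are a classical source of CLTs, see \cite{LPRS,MS}. We need cumulant bounds in terms of third moments, and for this we also apply Theorem~\ref{zero} to conditioned processes.

Let $X$ be regular and $(C_i)$ an $(m,\lambda)$-family. Give the finite set $\Xi=\{(i,\omega):\omega\subset C_i\}$ the measure $\nu(i,\omega)=\PP(X\cap C_i=\omega)$. For $u:\Xi\to\mathbb C$, write $u_i=u(i,X\cap C_i)$ and $S(u)=\sum_iu_i$, so that $\|u\|_q^q=\sum_i\E|u_i|^q$. Let $\kappa(u^1,\dots,u^k)$ be the joint cumulant of $S(u^1),\dots,S(u^k)$. It is symmetric and complex multilinear. Write $\kappa_k(u)$ when all $k$ arguments equal $u$, and $\Psi(u)=\log\E e^{S(u)}$, with $\Psi(0)=0$.

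\begin{prop}\label{cumul}
Let $k\ge2$ and $\Lambda\subset\Lambda'\subset\Xi$. If $|u^1|\le\one_\Lambda$ and $|u^j|\le\one_{\Lambda'}$ for all $j$, then
\begin{equation}\label{restricted}
|\kappa(u^1,\dots,u^k)|\le k!\,c^k\,\nu(\Lambda)^{3/4}\nu(\Lambda')^{1/4}.
\end{equation}
For all $f,u$, the cumulants of order $k\ge3$ satisfy
\begin{align}
|\kappa(f,u,\dots,u)|&\le k!\,c^k\|u\|_\infty^{k-3}\big(\|f\|_3^3+\|u\|_3^3\big),\label{cum1}\\
|\kappa_k(u)|&\le k!\,c^k\big(\|u\|_3^3+\|u\|_{2k}^{2k}\big).\label{cum2}
\end{align}
Finally, there is $r=r(m,\lambda)\in(0,1)$ such that, for $\|u\|_\infty\le r$ and all $f$,
\begin{align}
\Psi(u)&=\kappa_1(u)+\tfrac12\kappa_2(u)+O(\|u\|_3^3),\label{taylor}\\
\Psi'(u)f&=\kappa_1(f)+\kappa(f,u)+O(\|f\|_3^3+\|u\|_3^3).\label{taylor2}
\end{align}
\end{prop}

\begin{proof}
Let $\omega,\omega'\subset C_i$. Deleting the points of $\omega'$ and then adding those of $\omega$, we get from \ref{D2}
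\[
\E[N(C_j\setminus C_i)\mid X\cap C_i=\omega]\le\E[N(C_j\setminus C_i)\mid X\cap C_i=\omega']+|\omega'| .
\]
Averaging over $\omega'$ shows that $(C_j\setminus C_i)_j$ is an $(m,2\lambda)$-family for the process conditioned on $X\cap C_i=\omega$. Put $r_0=\varepsilon(m,2\lambda)/4$. By Theorem~\ref{zero} and \ref{D1}, $\Psi$ is holomorphic on $\|u\|_\infty<2r_0$, and
\[
H_u(i,\omega)=\E[e^{S(u)}\mid X\cap C_i=\omega]\big/\E e^{S(u)}
\]
is holomorphic and has no zero there. Note that $H_0=1$ and $\Psi'(u)f=\int fH_u\der\nu$.

Since $2mr_0\le1$, \eqref{finner} gives $\operatorname{Re}\Psi(u)\le2\|u\|_1$ for $\|u\|_\infty\le r_0$. The Borel--Carath\'eodory inequality for $\zeta\mapsto\Psi(\zeta u)$ on $|\zeta|\le2$ then gives $|\Psi(u)|\le8\|u\|_1$ for $\|u\|_\infty\le r_0/2$. Suppose that $|u|\le(r_0/4)\one_{\Lambda'}$. Cauchy's estimate with radius $r_0/4$, in the direction $f=\one_{\Lambda'}\overline{H_u}/|H_u|$, yields
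\begin{equation}\label{H1}
\int_{\Lambda'}|H_u|\der\nu\le16\,\nu(\Lambda').
\end{equation}

Now let $|u|\le(r_0/40)\one_{\Lambda'}$. At each point of $\Xi$, the function $\zeta\mapsto\log|H_{10\zeta u}|$ is harmonic on the closed unit disc and vanishes at $0$. The Poisson kernel $\Pi(\theta)$ of the point $1/10$ has values in $[9/11,11/9]$. So $4\Pi-3$ is a probability density for $\mathrm d\theta/2\pi$, bounded by $2$, and
\[
4\log|H_u|=\int_0^{2\pi}(4\Pi(\theta)-3)\log|H_{10e^{\ii\theta}u}|\,\frac{\mathrm d\theta}{2\pi}.
\]
Jensen's inequality and \eqref{H1} give $\int_{\Lambda'}|H_u|^4\der\nu\le32\,\nu(\Lambda')$. By H\"older's inequality,
\[
|\Psi'(u)u^1|\le3\,\nu(\Lambda)^{3/4}\nu(\Lambda')^{1/4}.
\]
Take $u=\sum_{j\ge2}\zeta_ju^j$ and apply Cauchy's estimate on $|\zeta_j|=r_0/(40k)$. This proves \eqref{restricted}.

For \eqref{cum1} and \eqref{cum2}, decompose each argument $h$ as $\int_0^\infty(h/|h|)\one_{\{|h|>s\}}\der s$. Let $w=\max(|f|,|u|)$, with $f=u$ in the case of \eqref{cum2}, and let $A(s)=\nu(w>s)$. Apply \eqref{restricted} with $\Lambda=\{w>s\}$ and $\Lambda'=\{w>t\}$, where $s$ and $t$ are the largest and the smallest of the $k$ levels. There are $k(k-1)$ choices for their positions. The other $k-2$ levels range over a set of volume at most $s^{k-2}$, and also at most $s\|u\|_\infty^{k-3}$. It remains to bound, for $a=1$ and $a=k-2$,
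\[
\iint_{t<s}s^aA(s)^{3/4}A(t)^{1/4}\der t\der s
=\iint_{t<s}\Big(\frac ts\Big)^{1/4}\big(s^qA(s)\big)^{3/4}\big(t^3A(t)\big)^{1/4}\frac{\mathrm dt}t\frac{\mathrm ds}s ,
\]
where $q=(4a+5)/3$. By Young's inequality this is at most
\[
3\int_0^\infty s^{q-1}A(s)\der s+\int_0^\infty t^2A(t)\der t\le\|w\|_q^q+\|w\|_3^3 .
\]
We have $q=3$ for $a=1$, and $3\le q\le2k$ for $a=k-2$. This proves \eqref{cum1} and \eqref{cum2}. Summing the Taylor series of $\Psi$ and $\Psi'$ with \eqref{cum1} gives \eqref{taylor} and \eqref{taylor2} for $r=\min(r_0,1/(2c))$.
\end{proof}

\section{Central limit theorems}\label{sec:CLT}

\subsection{Berry--Esseen bounds for determinantal point processes}

\begin{theo}\label{BE}
Let $X$ be a DPP and $(C_i)_{i\in I}$ an $(m,\lambda)$-family. For each $i$, let $Y_i$ be real, centred, square integrable and $\F(C_i)$-measurable. Put $S=\sum_iY_i$ and assume that $\sigma^2=\var(S)>0$. Then
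\[
d_K(S/\sigma)\le c\sum_i\E\min\big(|Y_i/\sigma|^2,|Y_i/\sigma|^3\big),\qquad
d_W(S/\sigma)\le\frac c{\sigma^3}\sum_i\E|Y_i|^3,
\]
where $c$ depends only on $m$ and $\lambda$.
\end{theo}

\begin{proof}
By Lemma~\ref{reduce} and scaling, we assume that $X$ is regular and $\sigma=1$. Put
\[
L=\sum_i\E\min(Y_i^2,|Y_i|^3),\qquad\beta=\sum_i\E|Y_i|^3,\qquad\Delta(t)=\E e^{\ii tS}-e^{-t^2/2}.
\]
Fix $t\ne0$ and let $y:\Xi\to\R$ be the function with $y_i=tY_i$. Let $\ell$ be either $L\max(t^2,|t|^3)$ or $\beta|t|^3$. In both cases $\int\min(y^2,|y|^3)\der\nu\le\ell$. With $r$ from Proposition~\ref{cumul}, define
\[
B=\{|y|>r/2\},\qquad g=\ii y\one_{B^c},\qquad v=(e^{\ii y}-1)\one_B .
\]
Then
\begin{equation}\label{small}
\nu(B)+\int_B(|y|+y^2)\der\nu+\|g\|_3^3\le c\ell .
\end{equation}
Expansion \eqref{taylor} does not apply to the large values of $y$, so we damp them by a complex parameter. Consider the polynomial
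\[
F(\zeta)=\E\prod_ie^{g_i}(1+\zeta v_i),\qquad\text{for which }F(1)=\E e^{\ii tS}.
\]

\medskip
\underline{First step: Small $\zeta$.} Let $|\zeta|\le r/8$ and $h=\log(1+\zeta v)$, so that $|h|\le(r/2)\one_B$. Then $F(\zeta)=e^{\Psi(u)}$ with $u=g+h$, $\|u\|_\infty\le r$ and $\|u\|_3^3\le c\ell$. Write $u=\ii y+b$, where $|b|\le2|y|\one_B$. Since the $Y_i$ are centred, $\kappa_1(u)=\kappa_1(b)=O(\ell)$. Moreover,
\[
\kappa_2(u)=-t^2+2\kappa(b,g)+\kappa(b,h)+\kappa(b,\ii y\one_B).
\]
The last two terms are $O(\ell)$ by the Cauchy--Schwarz inequality, \eqref{variance} and \eqref{small}. For $s>0$ and $0<s'\le1$, \eqref{small} gives
\[
\nu(|b|>s)\le c\ell\min(1,s^{-2}),\qquad\nu\big(B\cup\{|g|>s'\}\big)\le c\ell\,(s')^{-3}.
\]
Decomposing $b$ and $g$ into levels and using \eqref{restricted}, we obtain
\[
|\kappa(b,g)|\le c\ell\int_0^\infty\min(1,s^{-3/2})\der s\int_0^1(s')^{-3/4}\der s'=O(\ell).
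\]
Thus $\Psi(u)=-t^2/2+O(\ell)$ by \eqref{taylor}, and
\begin{equation}\label{inner}
|F(\zeta)-e^{-t^2/2}|\le c\ell\,e^{c\ell-t^2/2}\qquad(|\zeta|\le r/8).
\end{equation}

\medskip
\underline{Second step: Kolmogorov distance.} Let $Z=S(\one_B)$. By \eqref{finner} and \eqref{small}, $\E\,25^Z\le e^{c\ell}$. Since $|e^{g_i}|=1$, for $|\zeta|\le2$ we have
\[
|F(\zeta)-F(0)|\le\E[5^Z-1]\le c\ell e^{c\ell}.
\]
With \eqref{inner} at $\zeta=0$, this gives $|F(\zeta)-e^{-t^2/2}|\le c\ell e^{c\ell}$ on $|\zeta|=2$. Hadamard's three circles theorem, with radii $r/8$, $1$ and $2$, now yields
\begin{equation}\label{char}
|\Delta(t)|\le c\ell\,e^{c\ell-\theta t^2/2},\qquad\theta=\log2/\log(16/r).
\end{equation}
Take $\ell=L\max(t^2,|t|^3)$ and $T=\theta/(4cL)$. We may assume $T\ge1$, since the claim is trivial otherwise. Then $c\ell\le\theta t^2/4$ for $|t|\le T$, and Esseen's smoothing inequality gives
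\[
d_K(S)\le\int_{-T}^T\frac{|\Delta(t)|}{|t|}\der t+\frac4T=O(L).
\]

\medskip
\underline{Third step: Wasserstein distance.} Take $\ell=\beta|t|^3=\|y\|_3^3$. We repeat the argument for
\[
F_1(\zeta)=\E\Big[\ii tS\prod_ie^{g_i}(1+\zeta v_i)\Big],\qquad\text{for which }F_1(1)+t^2e^{-t^2/2}=t\Delta'(t).
\]
For $|\zeta|\le r/8$, \eqref{taylor2} and the first step give $F_1(\zeta)=F(\zeta)\Psi'(u)(\ii y)=F(\zeta)(-t^2+O(\ell))$. Next, \eqref{cum1} with $k=3$ gives
\[
\E[t^2S^2Z]=t^2\nu(B)+\kappa(\one_B,y,y)\le c(1+t^2)\ell .
\]
Hence, for $|\zeta|\le2$,
\[
|F_1(\zeta)-F_1(0)|\le\E\big[|tS|(5^Z-1)\big]\le\E[t^2S^2Z]^{1/2}\,\E[25^Z-1]^{1/2}\le c(1+t^2)\ell e^{c\ell}.
\]
By the three circles theorem, $t\Delta'(t)/(1+t^2)$ also satisfies the bound \eqref{char}.

Let $T=\theta/(4c\beta)$. Again we may assume $T\ge1$, because $d_W(S)\le2$. Let $\xi$ be an independent variable whose characteristic function $\chi$ is smooth and supported in $[-1,1]$. Adding $\xi/T$ to $S$ and to a standard normal variable changes their Wasserstein distance by $O(1/T)$. The difference of the two new distribution functions has Fourier transform $\Gamma(t)=\chi(t/T)\Delta(t)/t$, up to a constant factor. By the Cauchy--Schwarz inequality and Plancherel's theorem, its $L^1$ norm is at most $c(\|\Gamma\|_2+\|\Gamma'\|_2)=O(\beta)$.
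\end{proof}

We now turn to the setting of \cite[Theorem 3.1]{PDL}. Fix $s\ge R>0$, and for $i\in\Z^d$ let $C_i$ be the cube of side $s$ centred at $Ri$. Given real measurable functions $f_i$ and finite sets $I_n\subset\Z^d$ with $|I_n|\to\infty$, put
\begin{equation}\label{field}
Y_i=f_i(X\cap C_i)-\E f_i(X\cap C_i),\qquad S_n=\sum_{i\in I_n}Y_i,\qquad\sigma_n^2=\var(S_n).
\end{equation}

\begin{corr}\label{lattice}
Let $X$ be a DPP on $\R^d$ with bounded intensity $\rho_1$. If the $Y_i^2$ are uniformly integrable and $\liminf_n\sigma_n^2/|I_n|>0$, then $S_n/\sigma_n$ converges in law to $\mathcal N(0,1)$. If moreover $\sup_i\|Y_i\|_{2+\delta}<\infty$ with $0<\delta\le1$, then $|I_n|^{\delta/2}d_K(S_n/\sigma_n)$ is bounded.
\end{corr}

\begin{proof}
Theorem~\ref{BE} gives $d_K(S_n/\sigma_n)\le c|I_n|\sigma_n^{-2}\sup_i\E[Y_i^2\min(1,|Y_i|/\sigma_n)]$.
\end{proof}

We add three comments.
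\begin{itemize}
\item[i)] The order of the bounds is optimal. A block diagonal kernel with blocks of rank one produces independent Bernoulli counts. A normalised sum of $n$ fair Bernoulli variables is at distance of order $n^{-1/2}$ from the normal law in both metrics.

\item[ii)] The constant must depend on $\lambda$, even for disjoint sets. Let $n$ be odd, and let $K=1/2$ on the squares $[2j,2j+2)^2$, $1\le j\le n$, and $K=0$ elsewhere. Each interval $[2j,2j+2)$ then contains one uniform point, independently. Take $C_j=[2j+1,2j+2)$, $Y_j=2N(C_j)-1$ and $C_0=\bigcup_j[2j,2j+1)$. The variable $Y_0=n^{1/3}\operatorname{sign}(Y_1+\dots+Y_n)$ is $\F(C_0)$-measurable. Here $n\le\sigma^2\le4n$ and $\sigma^{-3}\sum_i\E|Y_i|^3\le2n^{-1/2}$. But $|S|>n^{1/3}$, so $d_K(S/\sigma)$ is at least of order $n^{-1/6}$.

\item[iii)] The CLT in Corollary~\ref{lattice} extends to centred functions $Y_i$ of the whole process. Let $Y_i^k$ be the conditional expectation of $Y_i$ given the points within distance $2^k$ of $Ri$, and assume that $\sum_k2^{kd/2}\sup_i\|Y_i-Y_i^k\|_2<\infty$. Apply \eqref{variance} to the variables $Y_i^{k+1}-Y_i^k$, for which $m$ is of order $2^{kd}$. This shows that $|I_n|^{-1/2}\|\sum_{i\in I_n}(Y_i-Y_i^k)\|_2\to0$ as $k\to\infty$, uniformly in $n$. The corollary applies to $(Y_i^k)_i$ for each large $k$, and the claim follows.
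\end{itemize}

\subsection{Associated point processes}

A point process is NA if bounded increasing functions of its restrictions to two disjoint sets have non-positive covariance. It is PA if any two bounded increasing functions have non-negative covariance, and associated if it is NA or PA. Put $D(x,y)=\rho_2(x,y)-\rho_1(x)\rho_1(y)$. By \cite[Theorem 2.5 and Corollary 2.6]{PDL}, an associated process satisfies
\begin{equation}\label{PDLcov}
|\cov(f(X\cap A),g(X\cap B))|\le4\|f\|_A\|g\|_B\int_{A\times B}|D|
\end{equation}
for disjoint bounded sets $A,B$ and bounded complex functions $f,g$. We combine this with Rio's covariance inequality \cite{Rio} and the block argument of Newman \cite{Newman} and Cox and Grimmett \cite{CG}.

\begin{theo}\label{assoc}
In the setting \eqref{field}, assume that for some $\delta\in(0,\infty]$:
\begin{enumerate}[label=(C\arabic*)]
\item $X$ is associated, with locally integrable intensity functions $\rho_1$ and $\rho_2$;
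\item $\sup_i\|Y_i\|_{2+\delta}<\infty$;\label{C2}
\item $\displaystyle\gamma(r):=\sup_x\int_{|y-x|\ge r}|y-x|^{2d/\delta}|D(x,y)|\der y\to0$ as $r\to\infty$;\label{C3}
\item $\liminf_n\sigma_n^2/|I_n|>0$.\label{C4}
\end{enumerate}
Then $S_n/\sigma_n$ converges in law to $\mathcal N(0,1)$. If $X$ is NA and $\delta=\infty$, then \ref{C2} may be replaced by the uniform integrability of the squares of $f_i^*=(1+N(C_i))\max_{T\subset X\cap C_i}|f_i(T)|$.
\end{theo}

\begin{proof}
In this proof, $c$ may depend on all the data in the assumptions.

\medskip
\underline{First step: Truncation.} Under \ref{C2} we may assume that $f_i(X\cap C_i)$ is centred. Let $U_i=f_i\one_{\{|f_i|>M\}}$. We claim that $|J|^{-1}\var(\sum_{i\in J}U_i)\to0$ as $M\to\infty$, uniformly over finite $J\subset\Z^d$. By \ref{C4}, this reduces the theorem to uniformly bounded $f_i$. The claim is trivial under \ref{C2} with $\delta=\infty$.

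Let $\delta<\infty$ and fix a large $r$. The pairs with $|i-j|\le r$ contribute at most $cr^d\sup_i\|U_i\|_2^2$, which tends to $0$. For the other pairs, \eqref{PDLcov} bounds the strong mixing coefficient $\alpha_{ij}$ of $\F(C_i)$ and $\F(C_j)$ by $4\int_{C_i\times C_j}|D|$. Let $Q_i$ be the decreasing rearrangement of $|U_i|$ on $(0,1)$. Rio's inequality gives
\[
|\cov(U_i,U_j)|\le4\int_0^{\alpha_{ij}}Q_iQ_j\le2\int_0^{\alpha_{ij}}(Q_i^2+Q_j^2).
\]
Let $n_i(t)$ be the number of $j$ with $|i-j|>r$ and $\alpha_{ij}>t$, and let $q=1+2/\delta$. Any $n$ lattice points $j\ne i$ satisfy $n^q\le c\sum_j|i-j|^{2d/\delta}$. Therefore
\[
\int_0^1n_i^q\le c\sum_{j:\,|i-j|>r}|i-j|^{2d/\delta}\alpha_{ij}\le c\,\gamma(Rr/2).
\]
By H\"older's inequality, the distant pairs contribute at most $4\sup_i\int_0^1n_iQ_i^2\le c\,\gamma(Rr/2)^{1/q}$. Let $M\to\infty$ and then $r\to\infty$.

In the NA variant, put $F_i=2N(C_i)\max_{T\subset X\cap C_i}|U_i(T)|$. Both $F_i$ and $F_i+U_i$ are increasing functions of $X\cap C_i$, bounded in modulus by $3f_i^*\one_{\{f_i^*>M\}}$. Split $\Z^d$ into finitely many classes within which the cubes are disjoint. In each class, NA bounds the variance of $\sum F_i$, and that of $\sum(F_i+U_i)$, by the sum of the individual variances. The claim follows.

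\medskip
\underline{Second step: Bounded functions.} Now \eqref{PDLcov} and \ref{C3} give $\var(\sum_{i\in J}Y_i)\le c|J|$ for all $J$. Divide $\Z^d$ into cubic blocks of side $L$ separated by corridors of large width $r$. By averaging over translations, we can arrange that the corridors contain at most $dr|I_n|/L$ points of $I_n$. Let $T_k$ be the sum of $Y_i/\sigma_n$ over the points of $I_n$ in the $k$th block. For large $n$,
\[
\Big\|S_n/\sigma_n-\sum_kT_k\Big\|_2^2\le cr/L .
\]
The $T_k$ depend on regions at mutual distance at least $Rr/2$, of total volume at most $c|I_n|$. Adding a point changes any partial sum of the $T_k$ by at most $c/\sigma_n$. Apply \eqref{PDLcov} to $e^{\ii tT_k}$ and $\prod_{l<k}e^{\ii tT_l}$, and sum over $k$. This gives
\[
\Big|\E\prod_ke^{\ii tT_k}-\prod_k\E e^{\ii tT_k}\Big|\le ct^2\gamma(Rr/2).
\]
In the same way, $|\var(\sum_kT_k)-\sum_k\var(T_k)|\le c\,\gamma(Rr/2)$. Finally $|T_k|\le cL^d/\sigma_n\to0$, so $\prod_k\E e^{\ii tT_k}=\exp(-\frac{t^2}2\sum_k\var(T_k))+o(1)$. Let $n$, $L$ and $r$ tend to infinity in this order.
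\end{proof}

Condition \ref{C3} calls for two comments.
\begin{itemize}
\item It follows from the pointwise condition in \cite[Theorem 3.1]{PDL}. For a stationary NA process and $\delta=\infty$, it always holds. Indeed $D\le0$ almost everywhere, and $\var N(W)\ge0$ for large cubes $W$ gives $\int|D(0,y)|\der y\le\rho_1$.

\item For every $\delta<\infty$, the theorem is false if $\gamma$ is only assumed bounded. Take $R=s=1$ and disjoint cubes $\Lambda_k$, $k\ge1$, made of $n_k=2^{kd}$ cells. Independently for each $k$, with probability $p_k=n_k^{-1-2/\delta}$, put a unit Poisson process on $\Lambda_k$, and otherwise leave it empty. This process is PA, being a Poisson process whose intensity is an increasing function of independent variables. Since $D=p_k(1-p_k)$ on $\Lambda_k^2$ and $D=0$ elsewhere, $\gamma$ is bounded. Let $Y_i=p_k^{-1/(2+\delta)}(N(C_i)-p_k)$ for $C_i\subset\Lambda_k$, and $Y_i=0$ otherwise. Let $I_n$ index the cells of $\Lambda_1,\dots,\Lambda_n$. Then \ref{C2} holds and $\sigma_n^2\ge|I_n|/2$. However $\E|S_n|\le2\sum_kn_k^{-1/\delta}<\infty$, so $S_n/\sigma_n\to0$ in probability.
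\end{itemize}

\section{Application to sums over subsets of a DPP}\label{sec:subsets}

Let $f_0$ be a real measurable function of finite subsets of $\R^d$, with $|f_0|\le1$, that vanishes on sets of diameter greater than $\tau$. For a bounded Borel set $W$, put
\[
f(X\cap W)=\sum_{T\subset X\cap W}f_0(T),\qquad\sigma_W^2=\var f(X\cap W),\qquad Z_W=\frac{f(X\cap W)-\E f(X\cap W)}{\sigma_W}.
\]
Theorem 4.4 of \cite{PDL} has three conditions, on the boundary of $W$, on the decay of $K$ and on the variance. We remove the first two and weaken the third.

\begin{theo}\label{subsets}
Let $X$ be a DPP on $\R^d$ with $\rho_1\le\rho$, and let $W$ and $W_n$ be bounded Borel sets.
\begin{enumerate}[label=(\alph*)]
\item If $\sigma_W>0$, then $d_K(Z_W)+d_W(Z_W)\le c|W|/\sigma_W^3$, where $c$ depends only on $d$, $\rho$ and $\tau$.
\item If $\sigma_{W_n}\to\infty$ and $\sigma_{W_n}\ge|W_n|^\varepsilon$ for some $\varepsilon>0$, then $Z_{W_n}$ converges in law to $\mathcal N(0,1)$.
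\item If $f_0$ vanishes on sets with more than $p$ points, the same conclusion holds as soon as $\sigma_{W_n}\to\infty$.
\end{enumerate}
In (b) and (c), $K$ and $f_0$ may depend on $n$, provided that $\rho$, $\tau$ and $p$ do not.
\end{theo}

\begin{proof}
We may assume $f_0(\emptyset)=0$. Let $Q_i$ be the half-open unit lattice cubes that meet $W$, and $C_i$ their closed $\tau$-neighbourhoods. These form an $(m,\lambda)$-family, with $m$ and $\lambda$ depending only on $d,\rho,\tau$. Let $U_i$ be the sum of $f_0(T)$ over the sets $T\subset X\cap W$ whose lexicographically first point lies in $Q_i$. Then $U_i$ is $\F(C_i)$-measurable and $f(X\cap W)=\sum_iU_i$. Hadamard's inequality gives $\rho_j\le\rho^j$, so for $k\ge1$,
\[
\E|U_i|^k\le\E\big[N(W\cap Q_i)\,2^{kN(C_i)}\big]\le2^k\rho\,|W\cap Q_i|\exp\big((2^k-1)\rho|C_i|\big).
\]
Hence $\sum_i\E|U_i-\E U_i|^k\le c_k|W|$, and (a) follows from Theorem~\ref{BE}.

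By Lemma~\ref{reduce}, the bound \eqref{cum2} holds on $\R^d$. So for $k\ge3$, the $k$th cumulant of $Z_W$ has modulus at most $c_k|W|/\sigma_W^k$. In case (b), it tends to $0$ for all large $k$. For standardised variables, this implies convergence to $\mathcal N(0,1)$ \cite[Theorem 1]{Janson}.

Part (c) follows from the method of moments and the next proposition, applied to $f_0(T)\one_{\{T\subset W\}}$.
\end{proof}

\begin{prop}\label{moments}
Let $X$ be a DPP and $(C_i)$ an $(m,\lambda)$-family. Let $f_0$ be real with $|f_0|\le1$, and $f_0(T)=0$ unless $|T|\le p$ and $T\subset C_i$ for some $i$. Let $S$ be the sum $\sum_{T\subset X}f_0(T)$ minus its mean, and $\sigma^2=\var(S)$. If $G$ is standard normal, then for all $k\ge1$,
\[
|\E S^k-\sigma^k\E G^k|\le c(m,\lambda,p,k)\,(1+\sigma)^{k-1}.
\]
\end{prop}

The proof is in Appendix~\ref{app:fock}. We end with two comments on the variance.
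\begin{itemize}
\item Part (c) is false without the bound on $|T|$. Let $b_k=4^k$, $\mu_k=\binom{b_k}{b_k/2}b_k^{-b_k/2}\le2^{-k}$ and $n_k=\lceil2^{-k}/\mu_k\rceil$. Cover $[0,\infty)$ by $n_1$ unit intervals of type $1$, then $n_2$ of type $2$, and so on. Cut each interval of type $k$ into $b_k$ equal pieces. Let $K(x,y)=1$ if $x$ and $y$ lie in the same piece, and $K(x,y)=0$ otherwise. The pieces are occupied independently, with probability $1/b_k$. Let $f_0$ be the indicator of the sets made of $b_k/2$ points in one interval of type $k$, for some $k$. The contribution of such an interval has mean $\mu_k$. Counting pairs of sets that differ in one point shows that its second moment is at least $\mu_kb_k/4$. For $W_n=[0,n]$ we get $\sigma_{W_n}\to\infty$ while $\E f(X\cap W_n)\le2$, so $Z_{W_n}\to0$ in probability.

\item Part (a) gives the optimal rate $|W|^{-1/2}$ when the variance is of volume order. We do not know whether the rate $1/\sigma_W$ holds throughout case (c).
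\end{itemize}

\appendix

\section{Proof of Proposition~\ref{moments}}\label{app:fock}

We use the representation of a DPP by free fermions \cite{AW,Lyt}. As in the fourth moment theorem \cite{NP}, normality comes from the smallness of partial contractions of the kernels. By Lemma~\ref{reduce} we assume that $X$ is regular. Constants may depend on $m,\lambda,p,k$.

\medskip
\underline{First step: Normal ordering.} Let $\mathcal H=\mathbb C^V\oplus\mathbb C^V$. Let $a^*(v)$ and $a(v)$ be the creation and annihilation operators on the exterior algebra of $\mathcal H$, with vacuum $\Omega$. Put
\[
\alpha_x=\big((\mathrm{Id}-K)^{1/2}e_x,\,0\big),\qquad\beta_x=\big(0,\,\overline{K^{1/2}e_x}\big),\qquad\psi_x=a(\alpha_x)+a^*(\beta_x).
\]
The $\psi_x$ satisfy the canonical anticommutation relations, so the operators $n_x=\psi_x^*\psi_x$ are commuting projections. The vacuum expectations of $\psi_x^*\psi_y$, $\psi_x\psi_y^*$ and $\psi_x\psi_y$ are $K(y,x)$, $\one_{\{x=y\}}-K(x,y)$ and $0$. By Wick's theorem, the joint law of the $n_x$ in the state $\Omega$ is that of the indicators $\one_{\{x\in X\}}$. We may thus identify $S$, up to its centring constant, with the operator
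\[
\sum_{q\le p}\frac1{q!}\sum_{x\in V^q}f_0(x)\,n_{x_1}\cdots n_{x_q},
\]
where $f_0(x)=0$ if two coordinates coincide.

Apply Wick's theorem to put each product in normal order. Since the $x_j$ are distinct, a contraction between factors at $x_j$ and $x_l$ has modulus at most $(p_{x_j}p_{x_l})^{1/2}$. The constant terms cancel because $S$ is centred. So $S$ is a sum of boundedly many terms
\begin{equation}\label{term}
\sum_{x\in V^q}\gamma(x)\,a^*(v_1)\cdots a^*(v_r)\,a(v_{r+1})\cdots a(v_{r+s}),
\end{equation}
with $r+s\ge2$ even. Each of the two factors of $n_{x_j}$ is either contracted, or gives one vector $v_l\in\{\alpha_{x_j},\beta_{x_j}\}$, which we call a \emph{leg} of $j$. If $c_j$ factors of $n_{x_j}$ are contracted, then $|\gamma(x)|\le|f_0(x)|\prod_jp_{x_j}^{c_j/2}$. If both legs of $j$ equal $\alpha_{x_j}$, then one is created and the other is annihilated. The \emph{kernel} of \eqref{term} is the tensor $t=\sum_x\gamma(x)\,v_1\otimes\dots\otimes v_{r+s}$, with the annihilated legs conjugated.

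\medskip
\underline{Second step: Bounds on the kernels.} Split the legs into two non-empty groups, so that no index has two $\alpha$ legs in the same group. We claim that, for tensors $\xi$ and $\eta$ on the two groups,
\begin{equation}\label{flat}
|\langle t,\xi\otimes\eta\rangle|\le(1+m\lambda)^p\|\xi\|\,\|\eta\| .
\end{equation}
Call a family $(v_x)$ contractive if $\sum_x|\langle v_x,\xi\rangle|^2\le\|\xi\|^2$ for all $\xi$. The families $(\alpha_x)$ and $(\beta_x)$ are contractive. Since $\|\beta_x\|^2=p_x$, so are $(p_x^{-1/2}\alpha_x\otimes\beta_x)$ and $(p_x^{-1/2}\beta_x\otimes\beta_x)$. The same holds with conjugated legs, and for tensor products of such families in separate variables.

Let $J$ and $J'$ be the sets of indices that have a leg in the first and in the second group. Collecting the powers of $p_{x_j}$, an index in neither set carries the factor $p_{x_j}$. An index in exactly one set carries $p_{x_j}^{1/2}$, and an index in both carries none. Hence there are functions $\xi',\eta'\ge0$, with $\ell^2$ norms at most $\|\xi\|$ and $\|\eta\|$, such that
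\[
|\langle t,\xi\otimes\eta\rangle|\le\sum_{x\in V^q}|f_0(x)|\Big(\xi'(x_J)\prod_{j\notin J}p_{x_j}^{1/2}\Big)\Big(\eta'(x_{J'})\prod_{j\notin J'}p_{x_j}^{1/2}\Big).
\]
If one coordinate of $x$ is fixed and $f_0(x)\ne0$, the others lie in a union of at most $m$ sets $C_i$, on which $\sum_yp_y\le m\lambda$. Since $J$ and $J'$ are not empty, the Cauchy--Schwarz inequality gives \eqref{flat}.

\medskip
\underline{Third step: Moments.} From now on, operator norms are taken on vectors with at most $2pk$ particles. On each particle sector, \eqref{term} acts as a multiple of $t\otimes\mathrm{Id}$ followed by antisymmetrisation. Its norm is therefore at most $c$ times the norm of $t$ as an operator $\mathcal H^{\otimes s}\to\mathcal H^{\otimes r}$. By \eqref{flat}, the sum $B$ of the terms with $r,s\ge1$ has norm $O(1)$.

Let $A^*$ be the sum of the terms with $s=0$. Since $S$ is self-adjoint, $S=A+A^*+B$. Let $t_r$ be the antisymmetrised kernel of the part of $A^*$ of degree $r$, where $r$ is even. As $A^*\Omega=S\Omega$, we have $\sum_rr!\,\|t_r\|^2=\sigma^2$. So $A$ and $A^*$ have norm $O(\sigma)$. When $s=0$, no index has two $\alpha$ legs. Thus $t_r$ satisfies \eqref{flat}, up to a constant factor, for \emph{every} splitting into two non-empty groups.

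Expand $AA^*$ by Wick's theorem. The terms with no contraction give $A^*A$, because the degrees are even. The fully contracted terms give $\sigma^2$. In every other term, $j$ legs of some $t_r$ are contracted with $j$ legs of some $t_s$, where $1\le j<\max(r,s)$. Its kernel is a composition of two operators. One has norm $O(1)$ by \eqref{flat}, and the other has norm at most $\sigma$. Hence
\[
\|AA^*-A^*A-\sigma^2\|\le c\sigma .
\]
Let $M_k=\langle\Omega,(A+A^*)^k\Omega\rangle$. The bounds on $A$ and $B$ give $\E S^k=M_k+O((1+\sigma)^{k-1})$. Since $A\Omega=0$, we have $M_k=\langle\Omega,A(A+A^*)^{k-1}\Omega\rangle$. Moving the first $A$ to the right gives, for $k\ge2$,
\[
M_k=(k-1)\sigma^2M_{k-2}+O\big((1+\sigma)^{k-1}\big).
\]
With $M_0=1$ and $M_1=0$, the proposition follows by induction.\qed

\section{Auxiliary result}

The following lemma is a form of Goldman's transference principle \cite{Goldman,Lyons}.

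\begin{lem}\label{reduce}
Let $X$ be a DPP and $(C_i)$ an $(m,\lambda)$-family. Let $Y_i\in L^q$ be $\F(C_i)$-measurable, with $1\le q<\infty$. There are regular DPPs $X^n$, $(m,\lambda+1)$-families $(C_i^n)$ and functions $Y_i^n$ of $X^n\cap C_i^n$, such that $(Y_i^n)_i\to(Y_i)_i$ in law with convergence of the absolute moments of order $q$.

Likewise, a sum $S$ as in Proposition~\ref{moments} is the limit, in law and with all moments, of sums of the same kind for regular DPPs, with parameters $m$, $\lambda+1$ and $p$.
\end{lem}

\begin{proof}
On a finite set, replace $K$ by $(1-2\eta)K+\eta\,\mathrm{Id}$ and let $\eta\downarrow0$. On $\R^d$, let $W=\bigcup_iC_i$. Take increasingly fine finite partitions of $W$ that generate its Borel sets and in which each $C_i$ is a union of cells. By martingale convergence and truncation, we may assume that, for one partition $(A_j)$, each $Y_i$ is a bounded function of the counts $N(A_j)$ with $A_j\subset C_i$.

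For the second statement, view $f_0$ as a symmetric function on $W^l$ for each $l\le p$, and replace it by its averages over products of cells. This preserves the bound and the support condition, and the averages converge almost everywhere. The sums converge in $L^1$ and are dominated by $(1+N(W))^p$, so they converge in every $L^q$. We may therefore assume that $f_0$ depends only on the cells containing its arguments. The sum is then a polynomial in the counts.

It remains to approximate the vector of counts. Its generating function is the Fredholm determinant
\[
\E\prod_jz_j^{N(A_j)}=\det\Big(\mathrm{Id}+\sum_j(z_j-1)\one_{A_j}K_W\Big),
\]
where $K_W$ is the compression of $K$ to $L^2(W)$. Discard null cells, and let $V_j^n$ consist of the first $n$ vectors of an orthonormal basis of $L^2(A_j)$. Let $K^n$ be the matrix of $K$ on $V^n=\bigcup_jV_j^n$. Let $X^n$ be the regular DPP on $V^n$ with kernel $(1-2n^{-2})K^n+n^{-2}\mathrm{Id}$, for $n\ge2$. As finite rank operators on $L^2(W)$, these kernels converge to $K_W$ in trace norm. Hence the generating functions of $(|X^n\cap V_j^n|)_j$ converge locally uniformly to the one above, and the counts converge in law and with all moments. Take $C_i^n=\bigcup_{A_j\subset C_i}V_j^n$ for large $n$, and define $Y_i^n$ and $f_0$ by the same formulas with $V_j^n$ in place of $A_j$.
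\end{proof}

\end{document}
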